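\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pm}{\mathcal P_m}
\newcommand{\F}{\mathcal F_\varphi(Q)}
\newcommand{\He}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\I}{\mathbf I}
\newcommand{\ds}{\,\mathrm d_*}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\pen}{\mathrm{pen}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{Exact minimax risk for mixtures of Wishart distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The mixing density of a continuous Wishart mixture can be estimated at the rate $(\log n)^{-2\varphi}$ over a Sobolev ball of order $\varphi$. We determine the minimax risk up to a factor $1+o(1)$, for every matrix size $m$ and uniformly in the degrees of freedom $N$, which may grow arbitrarily with $n$. One estimator attains this risk without knowledge of the ball. For fixed $N$ the risk is asymptotic to $Q(\pi^2m)^\varphi(\log n)^{-2\varphi}$, where $Q$ is the squared radius. For $m\ge2$ the next term changes its nature at $\varphi=1/2$. We find it exactly above this value and find its order below.
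\end{abstract}

\section{Introduction}

When sample covariance matrices come from populations whose covariances vary at random, the data follow a mixture of Wishart distributions. Recovering the mixing density is a deconvolution problem on the cone of positive definite matrices. Kim and Richards \cite{KR} constructed a Fourier estimator for problems of this kind. Haff, Kim, Koo and Richards \cite{HKKR} obtained the minimax rate $(\log n)^{-2\varphi}$ for Wishart mixtures with fixed degrees of freedom, proving the lower bound for $2\times2$ matrices and indicating an extension to larger ones. Rates are also available for deconvolution on the hyperbolic plane \cite{HKKM} and for direct observations on noncompact symmetric spaces \cite{Asta1,Asta2}. These results do not identify the constants.

Here we find the exact asymptotic minimax risk in every dimension. The degrees of freedom are allowed to depend on the sample size, so that one formula covers the passage from the logarithmic rate to the rate of ordinary density estimation. Our models are Pinsker's theorem \cite{Pinsker}, the sharp results on supersmooth deconvolution in \cite{Efromovich,BT,KKP}, and the second-order theory of Golubev and Khasminskii \cite{GK}. Euclidean deconvolution with a vanishing noise level is studied in \cite{Fan,Delaigle}.

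Section~\ref{s:model} describes the model. Section~\ref{s:fourier} collects the Fourier analysis and defines the estimators. The results are stated and discussed in Section~\ref{s:main}. Upper bounds are proved in Section~\ref{s:upper} and lower bounds in Section~\ref{s:lower}.

\section{Wishart mixtures}\label{s:model}

Let $\Pm$ be the cone of positive definite $m\times m$ matrices, $\I$ the identity matrix, and $d=m(m+1)/2$. The measure $\mathrm d_*y=(\det y)^{-(m+1)/2}\prod_{i\le j}dy_{ij}$ and the Riemannian metric $\tr(y^{-1}dy)^2$ are invariant under inversion and under $y\mapsto g'yg$, $g\in \mathrm{GL}(m,\R)$. Densities, the norm $\|\cdot\|$ and the inner product $\langle\cdot,\cdot\rangle$ refer to $\mathrm d_*y$, and $|U|$ is the measure of a set $U$. The distance $\dist(x,y)$ is the Euclidean norm of the vector of log-eigenvalues of $x^{-1}y$. We write $B_r$ for the ball of radius $r$ about $\I$, and $B=B_1$. The measure of $B_r$ grows at most exponentially in $r$.

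Let $X$ have density $f$. Given $X$, let $NY$ be Wishart with covariance parameter $X$ and $N>m-1$ degrees of freedom. Then $Y$ has density
\[
Wf(y)=\int w(y,x)f(x)\ds x,\qquad
w(y,x)\propto\det(x^{-1}y)^{N/2}\exp\{-\tfrac N2\tr(x^{-1}y)\}.
\]
We observe independent copies $Y_1,\dots,Y_n$ of $Y$. Apart from the known factor $N$, this is the model of \cite{HKKR}. We also allow $N=\infty$, which means $Y=X$.

The kernel $w$ integrates to one in each variable, so $W$ is a contraction of $L^2$. Chi-square tail bounds for finitely many quadratic forms in $Y$ give, for fixed $\eta>0$ and with integration in either variable,
\begin{equation}\label{e:conc}
\int_{\dist(x,y)>\eta}w(y,x)\le Ce^{-cN}.
\end{equation}

Throughout, $m\ge1$, $\varphi>0$, $Q>0$ and $N_0>m-1$ are fixed. Unless stated otherwise, $N\ge N_0$. The positive constants $c,C$ do not depend on $n$, and they depend on $N$ only where $N$ is declared fixed. We write $a\sim b$ if $a/b\to1$, and $a\asymp b$ if $c\le a/b\le C$.

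\section{Fourier analysis on $\Pm$ and the estimators}\label{s:fourier}

\subsection{The Helgason--Fourier transform}

Let $D_j(y)$ be the ratio of the leading principal minors of $y$ of orders $j$ and $j-1$, and let $\rho_j=(m+1-2j)/4$. For $t\in\R^m$ and $k\in\mathrm O(m)$, put
\[
\He f(t,k)=\int f(y)\prod_{j=1}^mD_j(k'yk)^{-it_j-\rho_j}\ds y .
\]
If $f$ is orthogonally invariant, this does not depend on $k$ and is written $\hat f(t)$. We use three standard facts \cite{He1,He2,Terras}. They pass from the determinant-one surface to $\Pm$ by ordinary Fourier analysis in $\log\det y$.

\emph{Plancherel formula.} We have $\|f\|^2=\iint|\He f(t,k)|^2\,dk\,d\mu(t)$, where $dk$ is Haar probability measure and
\[
d\mu(t)=C_m\prod_{i<j}(t_i-t_j)\tanh\{\pi(t_i-t_j)\}\,dt .
\]
The constant $C_m$ is determined by the local Weyl law
\[
\mu\{|t|\le T\}\sim V_mT^d,\qquad V_m=\frac{2^{m(m-1)/4}}{(4\pi)^{d/2}\,\Gamma(1+d/2)} .
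\]
Let $\sigma$ be the measure on $[0,\infty)$ with $\sigma[0,u]=V_mu^d$. Then $T^{-d}\int G(|t|/T)\,d\mu\to\int G\,d\sigma$ for continuous, compactly supported $G$. Note that $d\mu\le C\,\Pi(t)\,dt$, where $\Pi(t)=\prod_{i<j}(1+|t_i-t_j|)$.

\emph{Multipliers.} A multiplier is a bounded function $b$ on $\R^m$ that is symmetric in its arguments and satisfies $b(-t)=\overline{b(t)}$. It defines a real operator $M_b$ of norm at most $\sup|b|$ by $\He M_bf=b\,\He f$. Write $\|b\|_\mu$ for the norm in $L^2(\mu)$. If this is finite, $M_b$ has an invariant kernel $\K_b(x,y)$, and $\K_b(\cdot,\I)$ has transform $b$. With integration in either variable,
\begin{equation}\label{e:kernel}
\int\K_b(x,y)\K_g(x,y)=\int b\bar g\,d\mu .
\end{equation}

\emph{Paley--Wiener theorem.} If $b$ is the Euclidean Fourier transform of a smooth, symmetric, real function supported in the ball of radius $r$ in $\R^m$, then $\K_b$ is smooth and vanishes for $\dist(x,y)>r$.

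\subsection{Sobolev classes}

The nonnegative Laplacian $\Delta$ acts on $\He f$ as multiplication by
\[
\lambda(t)=\sum_jt_j^2+|\rho|^2,\qquad |\rho|^2=m(m^2-1)/48 .
\]
Put $\|f\|_\varphi=\|\Delta^{\varphi/2}f\|$, with inner product $\langle\cdot,\cdot\rangle_\varphi$. As in \cite{HKKR}, $\F$ is the class of smooth densities $f\in L^2$ with $\|f\|_\varphi^2<Q$. By \eqref{e:kernel} and Minkowski's inequality, $\|f\|^2\le\mu\{\lambda\le1\}+Q$ on $\F$.

Replacing $f(x)$ by $f(e^{-s}x)$ multiplies $\He f$ by $e^{-is\sum t_j}$. By the Riemann--Lebesgue lemma, distant dilates are therefore asymptotically orthogonal for both inner products. Averaging such dilates produces positive smooth densities with arbitrarily small $\|\cdot\|_\varphi$.

\subsection{The Wishart multiplier}

For a standard Wishart matrix the $D_j$ are independent $\chi^2_{N-j+1}$ variables. Together with the convolution property \cite[Proposition 3.1]{HKKR}, this gives $W=M_{\hat w}$, where
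\begin{equation}\label{e:what}
\hat w(t)=\prod_{j=1}^m\Big(\frac N2\Big)^{it_j}\frac{\Gamma(a-it_j)}{\Gamma(a+\rho_j)},\qquad a=\frac N2-\frac{m-1}4 .
\end{equation}
For $N=\infty$ we have $\hat w=1$. Define $S(T)=\sup_{|t|\le T}|\hat w(t)|^{-2}\ge1$ and
\begin{gather*}
\Phi_a(x)=\log\frac{\Gamma(a)^2}{|\Gamma(a+ix)|^2}=\sum_{k\ge0}\log\Big(1+\frac{x^2}{(a+k)^2}\Big),\\
\Psi_N(T)=2\sqrt m\,T\arctan\frac{2T}{\sqrt m\,N}-\frac{mN}2\log\Big(1+\frac{4T^2}{mN^2}\Big).
\end{gather*}

\begin{lemma}\label{l:w}
The following hold uniformly in $N_0\le N<\infty$.
\begin{enumerate}
\item[(i)] $\Psi_N$ is convex and increasing, and $\Psi_N(T)\asymp\min(T,T^2/N)$. Moreover $\Psi_N(T)\sim\pi\sqrt m\,T$ if $T/N\to\infty$, and $\Psi_N(T)\sim2T^2/N$ if $T/N\to0$.
\item[(ii)] If $a_j=N/2+O(1)$ are bounded away from zero, then $\sum_{j=1}^m\Phi_{a_j}(T/\sqrt m)\sim\Psi_N(T)$ as $T\to\infty$. Also $\log S(T)\le(1+o(1))\Psi_N(T)+C$.
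\item[(iii)] If $N\to\infty$ and $|t|=o(N)$, then $\log|\hat w(t)|^{-2}=(2+o(1))|t|^2/N+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F(x)=\int_{N/2}^\infty\log(1+x^2/u^2)\,du$. Then $F'(x)=2\arctan(2x/N)$ and $\Psi_N(T)=mF(T/\sqrt m)$, which gives (i). Comparison of the series with the integral gives
\[
|\Phi_{a_j}(x)-F(x)|\le C\log(1+x^2/N^2)=o(\min(x,x^2/N))\qquad(x\to\infty).
\]
This is the first part of (ii). By \eqref{e:what}, $\log|\hat w(t)|^{-2}=\sum_j\Phi_a(t_j)+r_N$, where $r_N$ is bounded and tends to zero as $N\to\infty$ because $\sum\rho_j=0$. Since $\Phi_a(x)$ is concave and increasing in $x^2$, we have $\sum_j\Phi_a(t_j)\le m\Phi_a(|t|/\sqrt m)$, which completes (ii). Finally, the series gives $\Phi_a(x)=(x^2/a)\{1+O(1/a+x^2/a^2)\}$, and (iii) follows.
\end{proof}

\subsection{The estimators}

For a compactly supported multiplier $\ell$, the linear estimator with filter $\ell$ is
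\begin{equation}\label{e:est}
f_\ell(x)=\frac1n\sum_{i=1}^n\K_{\ell/\hat w}(x,Y_i).
\end{equation}
The estimator of \cite{KR,HKKR} has $\ell=1_{\{\lambda<T^2\}}$. We mostly use Pinsker's filter
\[
\ell_{\varphi,T}=\{1-(\lambda/T^2)^{\varphi/2}\}_+ .
\]

To choose its parameters from the data, let $J=\lceil\log n\rceil$ and $n'=\lceil n/J\rceil$. A \emph{candidate} is a pair $j=(\varphi_j,T_j)$ with $J\varphi_j\in\{1,\dots,J^2\}$, $J\log T_j\in\{0,1,2,\dots\}$, $T_j^d\le n$ and
\[
\pen_j:=J^4T_j^{d/2}S(T_j)/n\le1 .
\]
For large $n$ there are between $1$ and $2J^4$ candidates. Let $f_j$ be the estimator \eqref{e:est} with filter $\ell_{\varphi_j,T_j}$, computed from the first $n-n'$ observations. Define $h_j$ by $\He h_j=\He f_j/\overline{\hat w}$. The adaptive estimator $\tilde f_n$ is the $f_j$ that minimizes
\[
\|f_j\|^2-\frac2{n'}\sum_{i>n-n'}h_j(Y_i)+\pen_j .
\]
It does not depend on $\varphi$ or $Q$. Sample splitting was used for sharp adaptation in Euclidean density estimation by Rigollet and Tsybakov \cite{RT}.

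\section{Main results}\label{s:main}

Define the minimax risk and Pinsker's bound by
\[
R_{n,N}=\inf_{g_n}\sup_{f\in\F}\E\|g_n-f\|^2,\qquad
P_{n,N}=\inf_{T>0}\Big\{QT^{-2\varphi}+\frac1n\int\frac{\ell_{\varphi,T}^2}{|\hat w|^2}\,d\mu\Big\},
\]
where $g_n$ ranges over all estimators. Put $T_n=n^{1/(2\varphi+d)}$.

\begin{theorem}\label{t:main}
Let $m\ge1$, $\varphi>0$, $Q>0$ and $N_0>m-1$. As $n\to\infty$, uniformly in $N\in[N_0,\infty]$,
\[
R_{n,N}\sim P_{n,N}\sim\sup_{f\in\F}\E\|\tilde f_n-f\|^2 .
\]
Along a sequence $N=N_n$ the common value is as follows.
\begin{enumerate}
\item[(a)] Suppose $T_n^2/N\to\infty$. Let $\Lambda=\log(nN^{-\varphi-d/2})$ and let $\tau>0$ solve $\Psi_N(\tau)=\Lambda$. Then $R_{n,N}\sim Q\tau^{-2\varphi}$. In particular,
\[
R_{n,N}\sim\begin{cases}
Q(\pi^2m)^\varphi(\log n)^{-2\varphi}&\text{if }N/\log n\to0,\\
Q(N\Lambda/2)^{-\varphi}&\text{if }N/\log n\to\infty .
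\end{cases}
\]
\item[(b)] Suppose $T_n^2/N\to\beta\in[0,\infty)$. Then $R_{n,N}\sim\mathsf C_\beta\,n^{-2\varphi/(2\varphi+d)}$, where
\[
\mathsf C_\beta=\min_{s>0}\Big\{Qs^{-2\varphi}+\int_0^s\{1-(u/s)^\varphi\}^2e^{2\beta u^2}\,d\sigma(u)\Big\}.
\]
\end{enumerate}
\end{theorem}

For fixed $N$ the leading term does not involve $N$. The next theorem shows where $N$ enters.

\begin{theorem}\label{t:second}
Let $m\ge2$ and fix $N\in(m-1,\infty)$. Write $R^0_n=Q(\pi^2m)^\varphi(\log n)^{-2\varphi}$.
\begin{enumerate}
\item[(a)] If $\varphi>1/2$, then
\[
R_{n,N}=\frac{Q(\pi^2m)^\varphi}{\{\log n+\kappa\log\log n+O(1)\}^{2\varphi}},\qquad
\kappa=mN-2\varphi-\frac{3(d-1)+\lfloor m^2/4\rfloor}2 .
\]
\item[(b)] If $\varphi<1/2$, then $1-R_{n,N}/R^0_n\asymp(\log n)^{-2\varphi}$.
\item[(c)] If $\varphi=1/2$, then $R_{n,N}/R^0_n=1+O(\log\log n/\log n)$.
\end{enumerate}
\end{theorem}

The only other positive values of $N$ for which a Wishart distribution exists are $1,\dots,m-1$; see \cite{PR}. For these, $NY=zz'$, where $z$ has $N$ independent normal columns with covariance $X$.

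\begin{proposition}\label{p:sing}
If $N\in\{1,\dots,m-1\}$, then $\inf_nR_{n,N}>0$.
\end{proposition}

Thus $N>m-1$ is exactly the range in which consistent estimation is possible. The condition $N>(m-1)/2$ printed in \cite[Theorem 4.1]{HKKR} should be read in this way.

The constant $\pi^2m$ has a simple origin. For fixed $N$, $|\hat w(t)|^2$ is roughly $\exp(-\pi\sum|t_j|)$, so the data carry information about frequencies with $\pi\sum|t_j|<\log n$. Smoothness, however, is measured by $|t|$. The first frequencies to be lost lie near the diagonals $(\pm1,\dots,\pm1)$, at radius $\log n/(\pi\sqrt m)$. Any one diagonal yields the leading term. The second term depends on the Plancherel mass near the diagonals, which is largest when the signs are balanced; this accounts for $\lfloor m^2/4\rfloor$. The change at $\varphi=1/2$ occurs because a nonnegative function must have some energy at low frequencies, and for $m\ge2$ that energy has a cost, since $\lambda\ge|\rho|^2>0$.

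We use two lower bounds. When $\log N=o(\log n)$, it suffices to compare two densities, and conjugacy of the inverse Wishart law makes the comparison explicit. For larger $N$, and for Theorem~\ref{t:second}(a), we perturb a density by a Gaussian random field and apply the van Trees inequality. This is a familiar route to Pinsker bounds \cite{GL,Dalelane}. Here the field is white noise that is first restricted to a ball and then filtered, which reduces the required traces to Plancherel integrals.

\begin{remark}
At $\beta=0$,
\[
\mathsf C_0=\Big(\frac{Q(2\varphi+d)}d\Big)^{d/(2\varphi+d)}\Big(\frac{V_m\varphi}{\varphi+d}\Big)^{2\varphi/(2\varphi+d)} .
\]
This is the sharp constant for density estimation on $\Pm$ from direct observations. Since $\mathsf C_\beta$ is strictly increasing, the Wishart noise is asymptotically harmless if and only if $N/T_n^2\to\infty$. In case (a) of Theorem~\ref{t:main}, the proof also shows that the estimator of \cite{HKKR} attains the constant if its cut-off is $T=(1-\epsilon_n)\tau$ with $\epsilon_n\to0$ slowly. We have not determined the constant in Theorem~\ref{t:second}(b), or the exact second term at $\varphi=1/2$.
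\end{remark}

\section{Proof of upper bounds}\label{s:upper}

\subsection{Bias, variance and selection}

The mean of $f_\ell$ is $M_\ell f$. By \eqref{e:kernel}, each summand in \eqref{e:est} has the nonrandom norm $\|\ell/\hat w\|_\mu$. Hence
\begin{equation}\label{e:bv}
\E\|f_\ell-f\|^2\le\|M_{1-\ell}f\|^2+n^{-1}\|\ell/\hat w\|_\mu^2 .
\end{equation}
If $\ell=\ell_{\varphi',T}$ with $\varphi'\ge\varphi$, or if $\ell=1_{\{\lambda<T^2\}}$, then $(1-\ell)^2\le(\lambda/T^2)^\varphi$. So on $\F$ the first term is at most $QT^{-2\varphi}$, and the second is at most $CT^dS(T)/n$. In particular $R_{n,N}\le P_{n,N}$.

\begin{lemma}\label{l:oracle}
For large $n$, every $f\in\F$ and every candidate $k$,
\[
\E\|\tilde f_n-f\|^2\le(1+CJ^{-1/2})\big(\E\|f_k-f\|^2+2\,\pen_k\big)+Cn^{-2}.
\]
\end{lemma}

\begin{proof}
Condition on the first $n-n'$ observations. Set
\[
\zeta_j=\frac{(n')^{-1}\sum_{i>n-n'}(h_j-h_k)(Y_i)-\langle f_j-f_k,f\rangle}{\|f_j-f_k\|},
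\]
with $0/0=0$. This is the centered empirical mean of $h=(h_j-h_k)/\|f_j-f_k\|$. Let $T=\max(T_j,T_k)$. Then $\|h\|^2\le S(T)$. Since $\He h$ vanishes for $|t|>T$, \eqref{e:kernel} gives $\|h\|_\infty\le CT^{d/2}\|h\|$. Therefore
\[
\E h(Y)^2\le\|h\|_\infty\|h\|\,\|Wf\|\le CT^{d/2}S(T).
\]
As $T^{d/2}\le n'$, Bernstein's inequality shows that for $x\ge1$, with probability at least $1-2e^{-x}$,
\begin{equation}\label{e:bern}
\zeta_j^2\le Cx^2T^{d/2}S(T)/n'\le Cx^2J^{-3}(\pen_j+\pen_k).
\end{equation}
If $j$ is the selected candidate, then
\[
\|f_j-f\|^2+\pen_j\le\|f_k-f\|^2+\pen_k+2\zeta_j\|f_j-f_k\|.
\]
With $\epsilon=J^{-1/2}$, the last term is at most $2\epsilon\|f_j-f\|^2+2\epsilon\|f_k-f\|^2+\zeta_j^2/\epsilon$. Thus
\[
(1-2\epsilon)\|\tilde f_n-f\|^2\le(1+2\epsilon)\|f_k-f\|^2+2\,\pen_k+\sum_j(\zeta_j^2/\epsilon-\pen_j-\pen_k)_+ .
\]
By \eqref{e:bern}, each summand has expectation at most $C\exp(-cJ^{5/4})$.
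\end{proof}

\subsection{The upper bounds in Theorem~\ref{t:main}}\label{ss:up}

Take $\varphi'\ge\varphi$ with $\varphi'\to\varphi$. We bound the risk of the filter $\ell_{\varphi',T}$ and its penalty, with $T$ specified only up to a factor $1+o(1)$. The bounds then apply both to $P_{n,N}$ and, through Lemma~\ref{l:oracle}, to $\tilde f_n$.

In case (a), $\Lambda\to\infty$, and Lemma~\ref{l:w}(i) gives $\tau\asymp\max(\Lambda,\sqrt{N\Lambda})$. It also gives the two special cases stated in the theorem. Take $T\sim(1-\epsilon)\tau$. By convexity and Lemma~\ref{l:w}(ii), $\log S(T)\le(1-\epsilon+o(1))\Lambda$. Since $\tau^2/N\le C\Lambda^2$, for large $n$ we have
\[
\tau^{2\varphi}T^dS(T)/n\le(\tau^2/N)^{\varphi+d/2}e^{-\Lambda}S(T)\le e^{-\epsilon\Lambda/2}.
\]
So the variance is $o(\tau^{-2\varphi})$. The penalty, multiplied by $\tau^{2\varphi}$, is at most $CJ^4\tau^{-d/2}e^{-\epsilon\Lambda/2}$. This tends to zero, because either $\Lambda\ge\frac12\log n$ or $\tau^2\ge cN\ge cT_n$. In particular the grid contains a candidate of this form. The risk is at most $(Q+o(1))\{(1-\epsilon)\tau\}^{-2\varphi}$, and we let $\epsilon\to0$.

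In case (b), take $T\sim sT_n$, where $s$ attains $\mathsf C_\beta$. By Lemma~\ref{l:w}(iii),
\begin{equation}\label{e:gauss}
|\hat w(t)|^{-2}=\exp(2\beta|t|^2/T_n^2)+o(1)\qquad\text{uniformly for }|t|\le CT_n .
\end{equation}
So \eqref{e:bv} is at most $(\mathsf C_\beta+o(1))T_n^{-2\varphi}$. The penalty is $O(J^4T_n^{-2\varphi-d/2})$, which is negligible.

\subsection{The critical frequencies}

Fix $N<\infty$. For large $T$ put $\delta=T/\sqrt m$ and
\[
v_j=|t_j|-\delta,\qquad\alpha(t)=\frac{\sum t_j^2-T^2}\delta,\qquad\varrho(t)=|\alpha|+\frac{|v|^2}\delta .
\]
Also put $S_*=T^{d-mN}e^{\pi\sqrt m\,T}$ and $\gamma=(d-1+\lfloor m^2/4\rfloor)/2$.

\begin{lemma}\label{l:crit}
\begin{enumerate}
\item[(i)] For $t\in\R^m$ and $s$ in a bounded subset of $\R^m$,
\[
\delta^{2\sum s_j}|\hat w(t+is)|^{-2}\le CS_*(1+\varrho)^C\exp\{\tfrac\pi2(\alpha-|v|^2/\delta)\}.
\]
If $\varrho(t)\le1$, then $|\hat w(t)|^{-2}\asymp S_*$.
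\item[(ii)] For each $c>0$, $\int e^{-c\varrho}\,\Pi\,dt\le CT^\gamma$. Also $\mu\{\varrho\le1\}\asymp T^\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\alpha=2\sum v_j+|v|^2/\delta$, we have
\[
\sum|t_j|=\sqrt m\,T+\tfrac12(\alpha-|v|^2/\delta),\qquad \varrho\asymp\Big|\sum v_j\Big|+|v|^2/\delta .
\]
By Stirling's formula, $|\Gamma(a+s_j-it_j)|^{-2}\le C(1+|t_j|)^{1-2a-2s_j}e^{\pi|t_j|}$, and the two sides are comparable when $|t_j|\ge1$. Considering $|v_j|\le\delta/2$ and $|v_j|>\delta/2$ separately shows that $(1+|t_j|)/\delta$ and its reciprocal are at most $C(1+v_j^2/\delta)$. As $m(1-2a)=d-mN$, (i) follows.

For (ii), consider an orthant with $q$ positive coordinates. There $q(m-q)$ of the differences $t_i-t_j$ are $\pm(2\delta+v_i+v_j)$, and the others are $\pm(v_i-v_j)$. Hence
\[
\Pi\le C\delta^{m(m-1)/4+q(m-q)/2}(1+\varrho)^C .
\]
Integration over $v$, along and across the direction $(1,\dots,1)$, contributes $O(\delta^{(m-1)/2})$. The total exponent is largest for $q=\lfloor m/2\rfloor$, when it equals $\gamma$. In such an orthant, the set $\{|\sum v_j|\le1/8,\ |v|^2\le\delta/4\}$ lies in $\{\varrho\le1\}$. On a fixed fraction of it, all $|v_i-v_j|$ exceed $c\sqrt\delta$. This gives the lower bound.
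\end{proof}

Now choose $T$ by
\begin{equation}\label{e:T}
\pi\sqrt m\,T=\log n+\kappa\log\log n,\qquad\text{so that}\quad S_*/n\asymp T^{1-2\varphi-\gamma}.
\end{equation}
On the support of $\ell_{\varphi,T}$ we have $\alpha\le0$ and $\ell_{\varphi,T}\le C|\alpha|/T$. By Lemma~\ref{l:crit}, the variance term in \eqref{e:bv} is at most $Cn^{-1}S_*T^{\gamma-2}\le CT^{-2\varphi-1}$. Thus, for every $\varphi>0$,
\begin{equation}\label{e:up2}
R_{n,N}\le QT^{-2\varphi}(1+C/T).
\end{equation}
This is the upper bound in parts (a) and (c) of Theorem~\ref{t:second}.

\subsection{The gain from positivity}

\begin{lemma}\label{l:pos}
If $m\ge2$, then $\|M_{1_{\{\lambda\ge T^2\}}}f\|^2\le Q/(T^{2\varphi}+c)$ for all large $T$ and all $f\in\F$.
\end{lemma}

\begin{proof}
Let $\nu_0,\nu_1,\nu_2$ be the parts of $\|f\|^2$ carried by $\lambda<T^2$, $T^2\le\lambda<2T^2$ and $\lambda\ge2T^2$. The Ricci curvature of $\Pm$ is bounded below. So the Li--Yau Harnack inequality \cite{LY}, applied to the positive solution $e^{-s\Delta}f$ of the heat equation, gives
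\[
e^{-s\Delta}f\le A^de^{CAs}e^{-As\Delta}f\quad\text{pointwise, for }A>1 .
\]
Take $s=T^{-2}$ and integrate against $f\ge0$. For fixed $A$ and large $T$ we get
\[
e^{-2}\nu_1\le2A^d\{\nu_0+e^{-A}(\nu_1+\nu_2)\}.
\]
Choosing $A$ large yields $\nu_1+\nu_2\le C(\nu_0+\nu_2)$. Therefore
\[
Q\ge T^{2\varphi}(\nu_1+\nu_2)+|\rho|^{2\varphi}\nu_0+(2^\varphi-1)T^{2\varphi}\nu_2\ge(T^{2\varphi}+c)(\nu_1+\nu_2).\qedhere
\]
\end{proof}

Use the filter $1_{\{\lambda<T^2\}}$ with $\pi\sqrt m\,T=\log n-C_1\log\log n$. For fixed $N$ we have $S(T)\le T^Ce^{\pi\sqrt m\,T}$, so the variance is $O(T^{-4})$ if $C_1$ is large. When $\varphi<1/2$, we have $T^{-1}\log T=o(T^{-2\varphi})$. Lemma~\ref{l:pos} then gives $R_{n,N}\le R^0_n\{1-c(\log n)^{-2\varphi}\}$, the upper bound in Theorem~\ref{t:second}(b).

\section{Proof of lower bounds}\label{s:lower}

Every sequence $N_n$ has a subsequence along which $T_n^2/N$ and $\log N/\log n$ converge in $[0,\infty]$. To finish the proof of Theorem~\ref{t:main}, including its uniformity, it is therefore enough to prove the lower bounds in (a) and (b) in two cases: $\log N=o(\log n)$, and $N\ge n^c$.

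\subsection{Two hypotheses}

\begin{lemma}\label{l:two}
Let $N<\infty$, $a_j=(N+m+1-j)/2$ and $\varepsilon^2=\exp\{-\sum_j\Phi_{a_j}(T/\sqrt m)\}$. For all large $T$,
\[
R_{n,N}\ge QT^{-2\varphi}\{1-C(T^{-1}+T^{-2\varphi})-\sqrt{2n}\,\varepsilon\}.
\]
\end{lemma}

\begin{proof}
Let $p(x)\propto(\det x)^{-m/2}\exp(-\frac12\tr x^{-1})$ be the inverse Wishart density with $m$ degrees of freedom. As in \eqref{e:what}, $\hat p$ is a product of gamma functions and decays exponentially. With $\delta=T/\sqrt m$, put
\[
\psi(x)=p(x)\cos(\delta\log\det x+\vartheta),
\]
where the phase $\vartheta$ is chosen so that $\int\psi=0$. Then $\hat\psi(t)=\frac12\sum_\pm e^{\pm i\vartheta}\hat p(t\mp\delta\mathbf 1)$, where $\mathbf 1=(1,\dots,1)$. The measure $\mu$ is invariant under translation along $\mathbf 1$, and $\lambda(t\pm\delta\mathbf 1)=T^2\pm2\delta\sum t_j+\lambda(t)$. It follows that
\[
\|\psi\|^2=\tfrac12\|p\|^2+O(T^{-1}),\qquad
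\|\psi\|_\varphi^2=T^{2\varphi}\{\tfrac12\|p\|^2+O(T^{-1})\},\qquad
\langle p,\psi\rangle_\varphi=O(1).
\]
Define $\eta$ by $\eta^2\max_\pm\|p\pm\psi\|_\varphi^2=Q(1-1/T)$, so that $\eta<1$ for large $T$. Let
\[
f_\pm=(1-\eta)f^*+\eta(p\pm\psi),
\]
where $f^*$ is a smooth density with $\|f^*\|_\varphi$ so small that $f_\pm\in\F$. Then
\[
\tfrac14\|f_+-f_-\|^2=\eta^2\|\psi\|^2\ge QT^{-2\varphi}\{1-C(T^{-1}+T^{-2\varphi})\}.
\]

If $X$ has density $p$, then given $Y$ the matrix $X^{-1}$ is Wishart with $N+m$ degrees of freedom. Its determinant is a function of $Y$ times a product of independent $\chi^2_{2a_j}$ variables. Hence $|\E\{(\det X)^{i\delta}\mid Y\}|=\varepsilon$, and so $|W\psi|\le\varepsilon\,Wp$. Consequently
\[
\int\big(\sqrt{Wf_+}-\sqrt{Wf_-}\big)^2\le\int\frac{(2\eta W\psi)^2}{2\eta Wp}\le2\varepsilon^2 .
\]
The total variation distance between the laws of the two samples is thus at most $\sqrt{2n}\,\varepsilon$. Le Cam's inequality gives $R_{n,N}\ge\frac14\|f_+-f_-\|^2(1-\sqrt{2n}\,\varepsilon)$.
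\end{proof}

If $\log N=o(\log n)$, then $\Lambda\sim\log n$. Take $T=(1+\epsilon)\tau$. By Lemma~\ref{l:w}, $\varepsilon^2\le n^{-1-\epsilon+o(1)}$. Letting $\epsilon\to0$ proves Theorem~\ref{t:main} in this case.

For fixed $N$ we have $\varepsilon^2\le T^Ce^{-\pi\sqrt m\,T}$. Taking $\pi\sqrt m\,T=\log n+C_1\log\log n$ with $C_1$ large proves the lower bounds in Theorem~\ref{t:second}(b) and (c).

\subsection{Gaussian perturbations}

For a multiplier $b\in L^2(\mu)$ and $A\ge0$, define
\[
[b]_A^2=\int\K_b(x,y)^2e^{A\dist(x,y)}\ds x .
\]
By invariance this does not depend on $y$, and integrating over $y$ instead gives the same value. We write $\|\cdot\|_\HS$ for the Hilbert--Schmidt norm, and identify a function with the operator of multiplication by it. For a positive density $p$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{e:cs}
(WF)^2/Wp\le W(F^2/p).
\end{equation}

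\begin{proposition}\label{p:vt}
Let $T\to\infty$ with $n$. For each $n$, let $p$ be a smooth density, $L$ a positive integer, and $b,g\in L^2(\mu)$ nonzero multipliers, with $b$ rapidly decreasing. Suppose that, with constants independent of $n$,
\begin{enumerate}
\item[(P1)] $p(x)\ge ce^{-C\dist(x,\I)}$, and $L\le T^{2\varphi-\epsilon_0}$ for some $\epsilon_0>0$;
\item[(P2)] $[b]_A+T^{-2}[\lambda b]_A\le C_AT^{-\varphi}$ for every $A$, and $\int\K_b(x,\I)\ds x=0$;
\item[(P3)] $\big(2\|p\|_\varphi^2/L+\|\lambda^{\varphi/2}b\|_\mu^2\big)^{1/2}+2(\log T)(L|B|)^{-1/2}\sup|\lambda^{\varphi/2}b|<Q^{1/2}$.
\end{enumerate}
Then, with $\mathcal I=|B|^{-2}\|(Wp)^{-1/2}WM_b1_BM_g^*\|_\HS^2$,
\[
R_{n,N}\ge\frac{\big(\int b\bar g\,d\mu\big)^2}{\{1+o(T^{-1})\}\|g\|_\mu^2+\{1+o(1)\}\,n\mathcal I}.
\]
\end{proposition}

\begin{proof}
Let $e_1,e_2,\dots$ be a real orthonormal basis of $L^2(B)$, and keep its first $\nu$ elements. For a large number $s$ and $1\le l\le L$, write $F^{[l]}(x)=F(e^{-ls}x)$. Define
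\[
f_0=\frac1L\sum_lp^{[l]},\qquad
\psi_{il}=\frac{(M_be_i)^{[l]}}{(L|B|)^{1/2}},\qquad
u_{il}=\frac{(M_ge_i)^{[l]}}{(L|B|)^{1/2}},\qquad
f_\theta=f_0+\sum_{i,l}\theta_{il}\psi_{il}.
\]
Each $f_\theta$ is smooth and, by (P2), has integral one. For now let $\theta$ be standard Gaussian in $\R^{\nu L}$. The estimates below are uniform in $\nu$ and in all sufficiently large $s$.

\emph{Step 1: the Sobolev norm.} The $e_i^{[l]}$ are orthonormal, so $\theta\mapsto\|f_\theta\|_\varphi$ is Lipschitz with constant $\mathsf L=(L|B|)^{-1/2}\sup|\lambda^{\varphi/2}b|$. By asymptotic orthogonality of dilates and \eqref{e:kernel},
\[
\E\|f_\theta\|_\varphi^2\le2\|p\|_\varphi^2/L+\|\lambda^{\varphi/2}b\|_\mu^2 .
\]

\emph{Step 2: positivity.} Put $\xi_l=|B|^{-1/2}\sum_i\theta_{il}M_be_i$ and
\[
Z(\theta)=L^{1/2}\max_l\sup_x|\xi_l(x)|/p(x).
\]
Then $|f_\theta-f_0|\le Zf_0$. Bessel's inequality and (P2) give, for every $A$,
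\[
\E\xi_l(x)^2\le|B|^{-1}\int_B\K_b(x,y)^2\ds y\le C_AT^{-2\varphi}e^{-A\dist(x,\I)},
\]
and the same bound holds for $T^{-2}\Delta\xi_l$. For $q>d$, the interior elliptic estimate \cite[Theorem 8.17]{GT}, on a ball of radius $1/T$, reads
\[
|\xi(x)|^q\le C_qT^d\int_{\dist(x,y)\le1/T}\big(|\xi|^q+|T^{-2}\Delta\xi|^q\big)\ds y .
\]
Divide by $p(x)^q$, use (P1), extend the integral to $\Pm$, and take Gaussian moments with $A$ large. This gives $\E Z^q\le C_qL^{1+q/2}T^{d-q\varphi}$. Taking $q$ large, we obtain $(\E Z^2)^{1/2}\le CT^{-\epsilon_0/4}$. Since $Z$ is a supremum of linear forms in $\theta$, its Lipschitz constant is at most $(\E Z^2)^{1/2}$.

\emph{Step 3: the prior.} By the Chebyshev and Gaussian Poincar\'e inequalities, the set
\[
\Omega=\{Z\le2(\E Z^2)^{1/2}\}\cap\{\|f_\theta\|_\varphi\le\E\|f_\theta\|_\varphi+2\mathsf L\}
\]
has probability at least $1/2$. Let $h=\log T$. At every point within Euclidean distance $h+1$ of $\Omega$, we have $Z=o(1)$ and, by (P3), $f_\theta\in\F$. Let $\chi$ be a $1$-Lipschitz function with values in $[0,1]$ that equals one within distance $h$ of $\Omega$ and vanishes beyond distance $h+1$. By Gaussian concentration, $\chi=1$ outside a set of probability $e^{-h^2/2}$. Let $\varpi$ be the probability density proportional to $\chi(\theta)^2e^{-|\theta|^2/2}$.

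Write $Ux=\sum x_{il}u_{il}$. Then $\|U\|_\HS\le\|g\|_\mu$ by \eqref{e:kernel}, and so
\begin{equation}\label{e:prior}
\E_\varpi\|U\nabla\log\varpi\|^2=\frac{\E\|U(2\nabla\chi-\chi\theta)\|^2}{\E\chi^2}\le(1+Ce^{-h^2/4})\|g\|_\mu^2 .
\end{equation}

\emph{Step 4: the van Trees inequality.} Now draw $\theta$ from $\varpi$ and the sample from $Wf_\theta$. Let $\Sigma=\nabla_\theta\log\{\varpi(\theta)\prod_iWf_\theta(Y_i)\}$. For any estimator $g_n$ with finite Bayes risk, integration by parts in $\theta$ gives
\[
\E\langle g_n-f_\theta,U\Sigma\rangle=\sum_{i,l}\langle\psi_{il},u_{il}\rangle .
\]
Hence $R_{n,N}\ge(\sum\langle\psi_{il},u_{il}\rangle)^2/\E\|U\Sigma\|^2$. The scores of the observations are independent and centered given $\theta$, and $Wf_\theta\ge(1-o(1))Wf_0$. So $\E\|U\Sigma\|^2$ is at most \eqref{e:prior} plus
\[
\{1+o(1)\}\,n\int\Big\|\sum_{i,l}W\psi_{il}(y)\,u_{il}\Big\|^2\frac{\mathrm d_*y}{Wf_0(y)} .
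\]
With $n$ and $\nu$ fixed, let $s\to\infty$. The integrals $\int(W\psi_{il})^2/Wf_0$ stay bounded by \eqref{e:cs}, and $\langle u_{il},u_{i'l'}\rangle\to0$ for $l\ne l'$. Thus the terms with $l\ne l'$ vanish in the limit. In the $l$th diagonal block use $Wf_0\ge Wp^{[l]}/L$. The upper limit of the integral is then at most $\mathcal I$, with $1_B$ replaced by the projection onto the span of $e_1,\dots,e_\nu$.

Finally let $\nu\to\infty$. By \eqref{e:cs}, (P1) and (P2), the operator $(Wp)^{-1/2}WM_b1_B$ is Hilbert--Schmidt, so this bound tends to $\mathcal I$. By \eqref{e:kernel}, $\sum\langle\psi_{il},u_{il}\rangle\to\int b\bar g\,d\mu$.
\end{proof}

We shall use the density $p_*(x)\propto(\tr x+\tr x^{-1})^{-A_0}$, with $A_0$ large enough for integrability. It satisfies the lower bound in (P1). Also $|\Delta^kp_*|\le C_kp_*$ for all $k$, so $\|p_*\|_\varphi<\infty$. Since $p_*(x)\asymp p_*(y)$ when $\dist(x,y)\le1$, we have $Wp_*\ge cp_*$ for fixed $N$.

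\subsection{Large degrees of freedom}

Suppose $N\ge n^c$. Let $T=\tau$ in case (a) of Theorem~\ref{t:main} and $T=T_n$ in case (b). In both cases $T$ exceeds a positive power of $n$, and $T=o(N)$. Fix nonzero real functions $G,G_1\in C_c^\infty(0,\infty)$ with
\begin{equation}\label{e:G}
\int G^2u^{2\varphi}\,d\sigma<Q .
\end{equation}
Given a small $\epsilon>0$, choose $\eta>0$ and a fixed smooth density $p$ such that $p\ge(1-\epsilon)/|B|$ on $B_{1+3\eta}$, $p\ge cp_*$ everywhere, and $\|p\|_\varphi<\infty$. Let $L=\lceil\log T\rceil$.

Put $b_0(t)=T^{-\varphi-d/2}G(|t|/T)$. Multiply the Euclidean inverse Fourier transform of $b_0/\lambda$ by a fixed smooth radial function that equals one near the origin and vanishes outside radius $\eta$. Transform back, multiply by $\lambda$, and call the result $b$. The functions $T^{\varphi+d/2+2}(b_0/\lambda)(T\,\cdot)$ form a bounded family in $C_c^\infty$. Therefore
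\[
|b(t)-b_0(t)|\le C_kT^{-k}(1+|t|)^{-k}\quad\text{for every }k .
\]
Construct $g$ from $G_1$ in the same way. By the Paley--Wiener theorem, $\K_b$, $\K_{\lambda b}$ and $\K_g$ vanish for $\dist(x,y)>\eta$. Moreover $\K_b(\cdot,\I)$ is the Laplacian of a compactly supported function, so it has integral zero. This gives (P2). Condition (P1) is clear, and (P3) follows from \eqref{e:G} and $\sup|\lambda^{\varphi/2}b|=O(T^{-d/2})$.

Let $F$ be supported in $B_{1+\eta}$. On $B_{1+2\eta}$ we have $Wp\ge(1-2\epsilon)/|B|$ by \eqref{e:conc}. Off this ball we use \eqref{e:cs} and \eqref{e:conc}. Together these give
\[
\int\frac{(WF)^2}{Wp}\le\frac{|B|}{1-2\epsilon}\|WF\|^2+Ce^{-cN}\|F\|^2 .
\]
This applies to every $F$ in the range of $M_b1_BM_g^*$. Next, by \eqref{e:kernel},
\[
\|WM_bM_g^*1_B\|_\HS^2=|B|\,\|\hat wbg\|_\mu^2,\qquad
\|1_BM_g^*-M_g^*1_B\|_\HS^2\le2|B_{1+\eta}\setminus B|\,\|g\|_\mu^2\le4\epsilon|B|\,\|g\|_\mu^2 .
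\]
It follows that
\begin{equation}\label{e:I}
\mathcal I\le\frac1{1-2\epsilon}\Big(\|\hat wbg\|_\mu+2\epsilon^{1/2}\|g\|_\mu\sup|\hat wb|\Big)^2+Ce^{-cN}.
\end{equation}
The last term decreases faster than any power of $n$.

In case (a), take $G_1=G$ supported in $[1+\epsilon',1+2\epsilon']$. Here $2T^2/N\sim\Lambda\to\infty$, so $nT^{-2\varphi-d}\le e^\Lambda$. By Lemma~\ref{l:w}(iii),
\[
n\sup|\hat wb|^2\le Ce^{\Lambda-(1+\epsilon')\Lambda}+o(1)\to0 .
\]
Proposition~\ref{p:vt} and \eqref{e:I} give $\liminf T^{2\varphi}R_{n,N}\ge\int G^2d\sigma$. Subject to \eqref{e:G}, this can be made larger than $Q(1+3\epsilon')^{-2\varphi}$. Let $\epsilon'\to0$.

In case (b), \eqref{e:gauss} gives $n|\hat wb|^2=e^{-2\beta u^2}G(u)^2+o(1)$ uniformly, where $u=|t|/T$. Take $G_1=G/(1+e^{-2\beta u^2}G^2)$. Apply Proposition~\ref{p:vt} and \eqref{e:I}, and let $\epsilon\to0$. The result is
\begin{equation}\label{e:bayes}
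\liminf T^{2\varphi}R_{n,N}\ge\int\frac{G^2}{1+e^{-2\beta u^2}G^2}\,d\sigma .
\end{equation}
Let $s$ attain $\mathsf C_\beta$ and put $G_*^2=e^{2\beta u^2}\{(s/u)^\varphi-1\}_+$. The first-order condition for $s$ is $\int G_*^2u^{2\varphi}d\sigma=Q$. Substituting it into the definition of $\mathsf C_\beta$ gives
\[
\mathsf C_\beta=\int e^{2\beta u^2}\{1-(u/s)^\varphi\}_+\,d\sigma,
\]
which is the right side of \eqref{e:bayes} at $G=G_*$. Letting $G\in C_c^\infty(0,s)$ increase to $G_*$ completes the proof of Theorem~\ref{t:main}.\qed

\subsection{Tail behavior of kernels}

For fixed $N$ the multiplier $\hat w$ is exponentially small at the critical frequencies, so the truncation errors of the last subsection are too large. We use entire multipliers instead. The next lemma follows Anker's method \cite{Anker}.

\begin{lemma}\label{l:anker}
Let $b$ be a multiplier that extends to an entire function, rapidly decreasing on every tube $\{|\operatorname{Im}t|\le C\}$. For every $A$ there are $A'$ and $C$, independent of $b$, such that
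\[
[b]_A^2\le C\sup_{|s|\le A'}\int|b(t+is)|^2\,\Pi(t)\,dt .
\]
Moreover $\int\K_b(x,\I)\ds x=b(i\rho)$.
\end{lemma}

\begin{proof}
Write $b(t)=\int\check b(H)e^{-it\cdot H}dH$. For $j\ge1$ let $\omega_j$ be a smooth radial function on $\R^m$ that vanishes for $|H|\le j-1$ and equals one for $|H|\ge j$, with derivatives bounded uniformly in $j$. Let $b_j$ be the Euclidean Fourier transform of $\omega_j\check b$. By the Paley--Wiener theorem, $\K_b=\K_{b_j}$ at distances greater than $j$. Hence
\[
[b]_A^2\le e^A\|b\|_\mu^2+\sum_{j\ge1}e^{A(j+1)}\|b_j\|_\mu^2 .
\]
Let $s$ range over the $2m$ vectors of length $A'$ along the coordinate axes, and put $\zeta_j=\omega_j/\sum_se^{s\cdot H}$. Up to a constant, $b_j$ is the Euclidean convolution of $\sum_sb(\cdot+is)$ with the Fourier transform of $\zeta_j$. Every derivative of $\zeta_j$ has $L^1$ norm $O(e^{-A'j/(2\sqrt m)})$. Since $\Pi(t+t')\le C(1+|t'|)^d\,\Pi(t)$, Minkowski's inequality gives
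\[
\|b_j\|_\mu^2\le Ce^{-A'j/\sqrt m}\max_s\int|b(t+is)|^2\,\Pi(t)\,dt .
\]
Take $A'>A\sqrt m$ and sum over $j$. As $A$ is arbitrary, the integral defining the transform of $\K_b(\cdot,\I)$ converges for all complex $t$ and equals $b(t)$. At $t=i\rho$ it is the integral of $\K_b(\cdot,\I)$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:second}(a)}

Let $T$ be given by \eqref{e:T}, and use the notation of Lemma~\ref{l:crit}. Define the entire multipliers
\[
b_1(t)=\frac{\lambda(t)}{T^2}\exp\Big\{-\alpha(t)^2-\delta^{-3}\sum_j(t_j^2-\delta^2)^2\Big\},\qquad
b(t)=A_n\,\delta^{-i\sum t_j}\,\frac{b_1(t)}{\hat w(t)} .
\]
The constant $A_n>0$ is chosen so that
\[
\|\lambda^{\varphi/2}b\|_\mu^2=Q-(2\|p_*\|_\varphi^2+1)/T .
\]
We apply Proposition~\ref{p:vt} with $g=b$, $L=\lceil T\rceil$ and $p(x)=\frac12\{p_*(x)+p_*(x/\delta)\}$. Condition (P1) holds because $\varphi>1/2$.

For real $x$ and complex $z$ we have $\operatorname{Re}(x+z)^2\ge x^2/2-3|z|^2$. For real $t$ we have $\delta^{-3}\sum(t_j^2-\delta^2)^2\ge|v|^2/\delta$ and $|t|^2/\delta^2=m+\alpha/\delta$. Hence, for bounded $s$,
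\[
|b_1(t+is)|\le C\exp\{-\alpha(t)^2/4-|v|^2/(2\delta)\}.
\]
Also $b_1\asymp1$ on $\{\varrho\le1\}$. Lemma~\ref{l:crit}(i) now gives, for bounded $s$,
\begin{equation}\label{e:b}
|b(t+is)|^2\le CA_n^2S_*e^{-c\varrho(t)},\qquad\text{and}\qquad|b|^2\asymp A_n^2S_*\ \text{ on }\{\varrho\le1\}.
\end{equation}
For real $t$, $|(\lambda/T^2)^\varphi-1|\le CT^{-1}(1+\varrho)^{\varphi+1}$. By \eqref{e:b}, Lemma~\ref{l:crit}(ii) and \eqref{e:T},
\begin{equation}\label{e:norm}
\|b\|_\mu^2=QT^{-2\varphi}\{1+O(T^{-1})\},\qquad A_n^2S_*T^\gamma\asymp T^{-2\varphi},\qquad nA_n^2\asymp T^{-1}.
\end{equation}

Since $|\lambda(t+is)|\le CT^2(1+\varrho)$ and $\lambda(i\rho)=0$, Lemma~\ref{l:anker} gives (P2). It also gives $[b_1]_A^2\le C_AT^\gamma$. By \eqref{e:b} and \eqref{e:norm}, $\sup|\lambda^{\varphi/2}b|\le CT^{-\gamma/2}$, and $\gamma\ge3/2$ because $m\ge2$. So the second term in (P3) is $O(T^{-5/4}\log T)$. The first term is at most $(Q-1/T)^{1/2}$. Thus (P3) holds.

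The operator $WM_b$ has kernel $A_n\K_{b_1}(y/\delta,x)$, and $Wp(y)\ge cp_*(y/\delta)$. Therefore, for a suitable fixed $A$,
\[
\mathcal I\le C\sup|b|^2\,\|(Wp)^{-1/2}WM_b1_B\|_\HS^2\le CA_n^2S_*\cdot A_n^2[b_1]_A^2\le CA_n^2\|b\|_\mu^2 .
\]
By \eqref{e:norm}, $n\mathcal I\le CT^{-1}\|b\|_\mu^2$. Proposition~\ref{p:vt} yields $R_{n,N}\ge QT^{-2\varphi}(1-C/T)$. Together with \eqref{e:up2} and \eqref{e:T}, this proves the assertion.\qed

\subsection{Proof of Proposition~\ref{p:sing}}

Take a nonzero real $F\in C_c^\infty(\Pm)$. Let $\partial$ be the matrix with entries $\frac12(1+\delta_{ij})\,\partial/\partial v_{ij}$, and define $\psi$ by
\[
\psi(v^{-1})=(\det v)^{(m+1-N)/2}\det(\partial)F(v).
\]
Then $\psi\ne0$, since a nonzero differential operator with constant coefficients is injective on $C_c^\infty$. For every $m\times N$ matrix $z$, integration by parts gives
\[
\int\psi(x)(\det x)^{-N/2}e^{-\tr(x^{-1}zz')/2}\ds x=\det(zz'/2)\int F(v)e^{-\tr(vzz')/2}\,dv=0,
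\]
because $zz'$ is singular. Integrating over $z$ shows that $\int\psi=0$. Take a strictly positive $f_0\in\F$. For small $\epsilon>0$, both $f_0+\epsilon\psi$ and $f_0-\epsilon\psi$ belong to $\F$, and they induce the same law of $z$. Hence $R_{n,N}\ge\epsilon^2\|\psi\|^2$ for all $n$.\qed

\begin{thebibliography}{99}\small

\bibitem{Anker} Anker, J.-Ph. (1991). The spherical Fourier transform of rapidly decreasing functions. \emph{J. Funct. Anal.} \textbf{96} 331--349.

\bibitem{Asta1} Asta, D. M. (2021). Kernel density estimation on symmetric spaces of non-compact type. \emph{J. Multivariate Anal.} \textbf{181}; arXiv:1411.4040.

\bibitem{Asta2} Asta, D. M. (2024). Lower bounds for kernel density estimation on symmetric spaces. arXiv:2403.10480.

\bibitem{BT} Butucea, C. and Tsybakov, A. B. (2008). Sharp optimality in density deconvolution with dominating bias, I, II. \emph{Theory Probab. Appl.} \textbf{52} 24--39, 237--249.

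\bibitem{Dalelane} Dalelane, C. (2005). Exact minimax risk for density estimators in non-integer Sobolev classes. arXiv:math/0504383.

\bibitem{Delaigle} Delaigle, A. (2008). An alternative view of the deconvolution problem. \emph{Statist. Sinica} \textbf{18} 1025--1045.

\bibitem{Efromovich} Efromovich, S. (1997). Density estimation for the case of supersmooth measurement error. \emph{J. Amer. Statist. Assoc.} \textbf{92} 526--535.

\bibitem{Fan} Fan, J. (1992). Deconvolution with supersmooth distributions. \emph{Canad. J. Statist.} \textbf{20} 155--169.

\bibitem{GT} Gilbarg, D. and Trudinger, N. S. (1983). \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed. Springer, Berlin.

\bibitem{GL} Gill, R. D. and Levit, B. Y. (1995). Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. \emph{Bernoulli} \textbf{1} 59--79.

\bibitem{GK} Golubev, G. K. and Khasminskii, R. Z. (1999). A statistical approach to some inverse problems for partial differential equations. \emph{Problems Inform. Transmission} \textbf{35} 136--149.

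\bibitem{HKKR} Haff, L. R., Kim, P. T., Koo, J.-Y. and Richards, D. St. P. (2011). Minimax estimation for mixtures of Wishart distributions. \emph{Ann. Statist.} \textbf{39} 3417--3440.

\bibitem{He1} Helgason, S. (1984). \emph{Groups and Geometric Analysis}. Academic Press, Orlando.

\bibitem{He2} Helgason, S. (1994). \emph{Geometric Analysis on Symmetric Spaces}. Amer. Math. Soc., Providence.

\bibitem{HKKM} Huckemann, S. F., Kim, P. T., Koo, J.-Y. and Munk, A. (2010). M\"obius deconvolution on the hyperbolic plane with application to impedance density estimation. \emph{Ann. Statist.} \textbf{38} 2465--2498.

\bibitem{KKP} Kim, P. T., Koo, J.-Y. and Park, H. J. (2004). Sharp minimaxity and spherical deconvolution for super-smooth error distributions. \emph{J. Multivariate Anal.} \textbf{90} 384--392.

\bibitem{KR} Kim, P. T. and Richards, D. St. P. (2011). Deconvolution density estimation on the space of positive definite symmetric matrices. In \emph{Nonparametric Statistics and Mixture Models} 147--168. World Scientific, Singapore.

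\bibitem{LY} Li, P. and Yau, S.-T. (1986). On the parabolic kernel of the Schr\"odinger operator. \emph{Acta Math.} \textbf{156} 153--201.

\bibitem{PR} Peddada, S. D. and Richards, D. St. P. (1991). Proof of a conjecture of M. L. Eaton on the characteristic function of the Wishart distribution. \emph{Ann. Probab.} \textbf{19} 868--874.

\bibitem{Pinsker} Pinsker, M. S. (1980). Optimal filtration of square-integrable signals in Gaussian noise. \emph{Problems Inform. Transmission} \textbf{16} 120--133.

\bibitem{RT} Rigollet, Ph. and Tsybakov, A. B. (2007). Linear and convex aggregation of density estimators. \emph{Math. Methods Statist.} \textbf{16} 260--280.

\bibitem{Terras} Terras, A. (1988). \emph{Harmonic Analysis on Symmetric Spaces and Applications II}. Springer, Berlin.

\end{thebibliography}
\end{document}
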